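# An Upper Bound Theorem for Convex Hulls and Power Diagrams of Bounded Spread in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**—The spread of a point set is the ratio of its largest to its smallest pairwise distance. Erickson asked for the worst-case complexity of the convex hull of $n$ points with spread $\Delta$ in $\mathbb R^4$. We show that, in every fixed dimension $d$, the answer is $\prod_{i=1}^{\lfloor d/2\rfloor}\min\{n,\Delta^{d+1-2i}\}$, up to a factor polynomial in the number of bits per coordinate. We deduce the corresponding bound for power diagrams, and we show that the exponent of the spread for Voronoi diagrams grows quadratically with the dimension.

## 1 INTRODUCTION

Convex hulls, power diagrams and Voronoi diagrams are basic tools for describing a shape from a finite sample. By the Upper Bound Theorem [1], the convex hull of $n$ points in $\mathbb R^d$ has $O(n^{\lfloor d/2\rfloor})$ faces, and the two diagrams behave like hulls in one more dimension [2]. The classic worst cases consist of points crowded along curves. It is therefore natural to look for conditions on the input that give smaller bounds.

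Several kinds of conditions have been studied: random points [3], regular samples of polyhedra [4], small integer coordinates [5], [6], and bounded *spread*. For the last one, Erickson proved that a Delaunay triangulation in $\mathbb R^3$ whose vertices have spread $\Delta$ has complexity $O(\Delta^3)$, and that this is tight [7], [8]. He also constructed weighted Delaunay triangulations of complexity $\Omega(n\Delta)$. In [8], he asked for the worst-case complexity of the convex hull of $n$ points with spread $\Delta$ in $\mathbb R^4$, and he conjectured a bound of $O(\Delta^d)$ for Delaunay triangulations in $\mathbb R^d$.

In this paper, we treat the convex hull question in all dimensions. Let

$$k=\lfloor d/2\rfloor,\qquad U_d(n,\Delta)=\prod_{i=1}^{k}\min\{n,\Delta^{d+1-2i}\}.\tag{1}$$

For large $n$, this product equals $\Delta^{\lfloor d^2/4\rfloor}$. We prove that $n$ points with spread $\Delta$ and $B$-bit coordinates have a hull with $O(U_d(n,\Delta)\,B^{k(k-1)})$ faces, and that $\Omega(U_d(n,\Delta))$ faces occur with $B=O(\log\Delta)$. The exponent of $\Delta$ is thus determined for inputs with $\Delta^{o(1)}$ bits per coordinate. We have not removed the factor in $B$, so the question remains open for unlimited precision. For comparison, the lattice bounds of [5], [6] are exponential in $B$.

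Our method has a parallel in the separability principle used by Coeurjolly and Montanvert [9], following Saito and Toriwaki [10]. A power diagram is an envelope of paraboloids, and a section of this envelope is an envelope of the same kind in a lower dimension. Those authors use sections along the rows of an image to obtain algorithms. We use sections of codimension two, adapted to the input, to count faces.

Section 2 recalls this principle. In Section 3, we assemble one-dimensional envelopes of parabolas into hulls with many faces. Section 4 proves the upper bound. Finally, Section 5 discusses power diagrams, Voronoi diagrams and dense point sets. All implicit constants depend only on $d$.

## 2 $d$-DIMENSIONAL ENVELOPES AND THEIR SECTIONS

Consider sites $s$ with weights $w(s)$. Their power diagram is the projection of the upper envelope of the paraboloids $w(s)-|x-s|^2$. If we split the coordinates into two blocks, we have

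$$w(s)-|x-s|^2=\big(w(s)-|x''-s''|^2\big)-|x'-s'|^2.\tag{2}$$

Fixing $x''$ therefore gives a power diagram of the projected sites $s'$. With a single free coordinate, we obtain the envelopes of parabolas of [9].

Lift each site to $(s,|s|^2-w(s))$. The faces of the diagram correspond to the lower faces of the hull of the lifted points [2]. Indeed, at a given $x$, the gap between the envelope and the paraboloid of $s$ is a nonnegative affine function of the lifted site. This leads to the following description of faces.

**Definition 1 (Certificate).** *Let $P\subset\mathbb R^d$ be finite, and let $W$ be the vector space of restrictions to $P$ of affine functions. A certificate of $\sigma\subset P$ is a function $\varphi\in W$ that is zero on $\sigma$ and positive on $P\setminus\sigma$. We call $\sigma$ a $b$-face if it has a certificate whose positive values are within a factor $2^b$ of each other.*

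A set has a certificate exactly when it is the set of points of $P$ on a face of the hull. Taking a section as in (2) amounts to keeping only the certificates in a linear subspace of $W$.

Two difficulties arise when sections are used for counting. A section misses most faces, and the projected sites may have a much larger spread than the original ones. Section 4 deals with both.

## 3 CONVEX HULLS WITH MANY FACES

### 3.1 Definitions

Let $d\ge2$ and $m\ge2$ be integers. We name the coordinates of $\mathbb R^d$

$$\alpha_1,\dots,\alpha_{k-1},\quad \beta_1,\dots,\beta_k,\quad h,$$

with one extra coordinate if $d$ is odd. We write $\alpha_k$ for the constant function $1$. Let $\omega=m^{-2d}/100$ and $\Gamma=\{1+u/m:u=0,\dots,m-1\}$.

For $1\le i\le k$, we define a cluster $P_i$. Its *free coordinates* are $\alpha_i,\dots,\alpha_{k-1}$, $\beta_{i+1},\dots,\beta_k$, and the extra coordinate if there is one. There are $d-2i$ of them. Number the vectors $z\in\Gamma^{d-2i}$ by ranks $0,\dots,m^{d-2i}-1$. For each such $z$ and each $u\in\{0,\dots,m-1\}$, the cluster contains the point whose free coordinates are $z$ and whose other coordinates are

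$$\alpha_l=\beta_l=0\ \ (l<i),\qquad \beta_i=\alpha_i t,\qquad h=\omega^{i-1}\alpha_i t^2,\tag{3}$$

where

$$t=\frac um+\frac{\operatorname{rank}(z)}{m^{d+1-2i}}\in[0,1).$$

Thus $|P_i|=m^{d+1-2i}$, and the parameters $t$ of two points of $P_i$ differ by at least $m^{-d}$.

Each cluster behaves like a one-dimensional family of parabolas indexed by $t$. The free coordinates keep its points apart.

### 3.2 Separable Construction of the Faces

**Proposition 1.** *The set $P=P_1\cup\dots\cup P_k$ has spread at most $2\sqrt d\,m$, and so does its projection that forgets $h$. Every set $\{p_1,\dots,p_k\}$ with $p_i\in P_i$ is affinely independent and spans a lower face of the hull.*

**Proof.** All coordinates lie in $[0,2]$. Two points of $P_i$ differ by at least $1/m$ in a free coordinate or, if they share $z$, in $\beta_i$. If $i<l$, points of $P_i$ and $P_l$ differ by at least $1$ in $\alpha_i$. This proves the bounds on the spread. The matrix $(\alpha_l(p_i))$ is triangular with a nonzero diagonal, which gives affine independence.

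Let $t_i$ be the parameter of $p_i$. We construct a certificate

$$\varphi=h-\sum_{l=1}^k(\lambda_l\beta_l+\mu_l\alpha_l)$$

in $k$ passes, for $i=k,\dots,1$. In pass $i$, the function $e_i=\sum_{l>i}(\lambda_l\beta_l+\mu_l\alpha_l)$ is already known, and we set

$$\lambda_i=2\omega^{i-1}t_i,\qquad \mu_i=-\omega^{i-1}t_i^2-\frac{e_i(p_i)}{\alpha_i(p_i)}.$$

By downward induction,

$$|\lambda_i|,|\mu_i|\le2\omega^{i-1}.\tag{4}$$

Indeed, (4) for the indices $l>i$ gives $|e_i|\le8\sum_{l>i}\omega^{l-1}\le16\omega^i$ on $P$, and this gives (4) for $i$.

For $p\in P_i$ with parameter $t$, (3) yields

$$\varphi(p)=\omega^{i-1}\alpha_i(p)(t-t_i)^2+\frac{\alpha_i(p)}{\alpha_i(p_i)}e_i(p_i)-e_i(p).$$

This is zero if $p=p_i$. Otherwise, it is at least $\omega^{i-1}(m^{-2d}-48\omega)>0$. The coefficient of $h$ is positive, so the face is a lower face. □

The coordinates have a common denominator of size $m^{O(1)}$. After scaling, they are integers with $O(\log m)$ bits.

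## 4 UPPER BOUND ON THE NUMBER OF FACES

### 4.1 Definitions and State of the Art

For a family $F$ of $j$-element sets, let $\partial F$ be the family of their $(j-1)$-element subsets. When $F$ consists of faces of a simplicial polytope of dimension $2j-1$, algebraic methods give $|F|=O(|\partial F|)$ [11]. We will prove an analogue in higher dimensions, in which each further dimension costs one factor $\Delta$. The proof does not use [11]. For $j=1$, the analogue is a standard packing bound.

**Proposition 2.** *The hull of a set with spread at most $\Delta$ in $\mathbb R^d$ has $O(\Delta^{d-1})$ vertices.*

**Proof.** Scale the smallest distance to $1$, and choose an outer unit normal $\nu_v$ at each vertex $v$. Since $\langle v-v',\nu_v-\nu_{v'}\rangle\ge0$, the balls of radius $1/2$ centered at the points $v+\nu_v/2$ have disjoint interiors. They lie in the shell of width $1$ around the hull, whose volume is $O(\Delta^{d-1})$ by Steiner's formula. □

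Together with [1], this gives $O(\Delta^{(d-1)k})$ faces. We know of no better earlier bound for hulls in terms of the spread.

For a positive function $g\in W$, we use the norm

$$\|\psi\|_g=\max_{p\in P}\frac{|\psi(p)|}{g(p)}.$$

We say that $g$ and $g'$ are *within a factor $A$* if $g/A\le g'\le Ag$ on $P$. This comparison underlies Thompson's metric [12], and nets in the related Hilbert metric are a known tool for approximating convex bodies [13]. We will repeatedly use the fact that, for any norm on $W$, a ball of radius $R$ contains at most $(1+2R/r)^{d+1}$ points at mutual distance at least $r$.

Until Proposition 6, we fix integers $b\ge1$ and $j\ge2$, a set $P$ of diameter $1$ and spread at most $\Delta$, and a family $F$ of at least two $b$-faces with $j$ elements each. We scale their certificates $\varphi_\sigma$ so that

$$\max_P\varphi_\sigma=1,\qquad \varphi_\sigma\ge2^{-b}\ \text{ on }P\setminus\sigma.\tag{5}$$

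**Definition 2 (Wide set).** *A set $\tau\in\partial F$ is $\kappa$-wide at $g$ if it lies in three faces $\sigma_1,\sigma_2,\sigma_3\in F$ whose normalized certificates $\psi_i=\varphi_{\sigma_i}/\|\varphi_{\sigma_i}\|_g$ satisfy*

$$\|a_1\psi_1+a_2\psi_2+a_3\psi_3\|_g\ge\kappa\max_i|a_i|\quad\text{for all }a\in\mathbb R^3.$$

In a power diagram, this says that the face dual to $\tau$ contains a triangle that is well shaped for the chosen norm. A flat of codimension two can pierce many such triangles at once. If $g$ and $g'$ are within a factor $2$, a set that is $\kappa$-wide at $g$ is $(\kappa/4)$-wide at $g'$.

The *levels* are the numbers $\eta=1,1/2,\dots,2^{-b-2}$.

**Definition 3 (Crossing).** *Two faces $\sigma,\sigma'\in F$ cross at $\eta>0$ if neither $\varphi_{\sigma'}+\eta\le3(\varphi_\sigma+\eta)$ nor $\varphi_\sigma+\eta\le3(\varphi_{\sigma'}+\eta)$ holds throughout $P$.*

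By (5), both inequalities hold when $\eta\ge1$, whereas any two distinct faces cross at the last level. We also note that

$$\varphi_{\sigma'}+2\eta\le3(\varphi_\sigma+2\eta)\quad\Longrightarrow\quad\varphi_{\sigma'}+\eta\le6(\varphi_\sigma+\eta).\tag{6}$$

From now on, $\kappa=1/500$.

### 4.2 Sections That Preserve the Spread

We first show that wide sets survive the removal of two dimensions.

**Proposition 3.** *Let $\eta>0$, and let $g\in W$ satisfy $g\ge\eta$ on $P$. Let $G\subset\partial F$ consist of sets that are $(\kappa/4)$-wide at $g$ and on which $g\le2\eta$. Then $G$ can be divided into $O(1)$ classes with the following property. The points used by a class map injectively to a set of spread $O(\Delta)$ in $\mathbb R^{d-2}$, and the members of the class map to $(b+6)$-faces of that set.*

**Proof.** All norms are $\|\cdot\|_g$ or its dual. Put $\kappa'=\kappa/4$ and $\varepsilon=\kappa'/12$. For each $\tau\in G$, choose a triple $\psi_1^\tau,\psi_2^\tau,\psi_3^\tau$ as in Definition 2. By packing, we can divide $G$ into $O(1)$ classes, each with a reference triple $\chi_1,\chi_2,\chi_3$ taken from one of its members, such that

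$$\|\psi_i^\tau-\chi_i\|\le\varepsilon\qquad(i=1,2,3)\tag{7}$$

throughout the class. Fix a class, and let $V$ be the union of its members.

*The section.* By the Hahn–Banach theorem, there are linear forms $\pi_1,\pi_2,\pi_3$ on $W$, of norm at most $1/\kappa'$, with $\pi_l(\chi_i)=\delta_{li}$. Define

$$\Lambda=\{\psi\in W:\pi_1(\psi)=\pi_2(\psi)=\pi_3(\psi)\},\qquad \Pi\psi=\psi-\sum_i\pi_i(\psi)\chi_i.$$

The subspace $\Lambda$ has codimension two. The map $\Pi$ takes values in $\Lambda$ and has norm at most $1+3/\kappa'$.

Let $q=\Pi g$. If $v$ belongs to a member $\tau$ of the class, then $\psi_i^\tau(v)=0$, so $|\chi_i(v)|\le\varepsilon g(v)$ by (7). Hence $|q(v)-g(v)|\le g(v)/4$, and

$$\tfrac34\eta\le\tfrac34g(v)\le q(v)\le\tfrac52\eta\qquad(v\in V).\tag{8}$$

Let $\hat v$ be the linear form $\psi\mapsto\psi(v)/q(v)$ on $W$, and let $v^*$ be its restriction to $\Lambda$. The points $v^*$ have norm at most $4/3$. They lie in the affine space of forms on $\Lambda$ that take the value $1$ at $q$. This space has dimension $\dim W-3\le d-2$. Each $\psi\in\Lambda$ defines an affine function on it, with value $\psi(v)/q(v)$ at $v^*$.

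*The faces.* For $\tau$ in the class, the entries of the matrix $(\pi_l(\psi_i^\tau))$ differ from those of the identity by at most $1/12$. There are therefore coefficients $a_i\in[2/3,4/3]$ such that $\psi^\tau=\sum_i a_i\psi_i^\tau$ satisfies $\pi_l(\psi^\tau)=1$ for all $l$. In particular, $\psi^\tau\in\Lambda$.

This function vanishes on $\tau$. The three faces defining the triple are distinct, so each point of $V\setminus\tau$ lies outside at least one of them. Their certificates have norm at most $1/\eta$. By (5),

$$\tfrac23\eta\,2^{-b}\le\psi^\tau\le4g\le8\eta\quad\text{on }V\setminus\tau.$$

With (8), the positive values of $\psi^\tau/q$ on $V$ are within a factor $40\cdot2^b$ of each other. This is the required certificate.

*The spread.* Take distinct points $v\in\tau$ and $v'\in\tau'$, with $\tau,\tau'$ in the class, and put $z=\hat v-\hat v'$. Since certificates are nonnegative,

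$$z(\psi_i^\tau)\le0\le z(\psi_i^{\tau'}).$$

By (7), it follows that $|z(\chi_i)|\le\varepsilon\|z\|$. For every $\psi$ of norm one, we obtain

$$|z(\psi)|\le|z(\Pi\psi)|+\frac{3\varepsilon}{\kappa'}\|z\|\le\Big(1+\frac3{\kappa'}\Big)\|v^*-v'^*\|+\frac{\|z\|}4.$$

Hence $\|z\|=O(\|v^*-v'^*\|)$.

On the other hand, the function $\psi(p)=\eta\langle p-v',v-v'\rangle/|v-v'|$ has norm at most one. By (8),

$$\|z\|\ge z(\psi)=\frac{\eta|v-v'|}{q(v)}\ge\frac2{5\Delta}.$$

The distances between the points $v^*$ thus lie between $\Omega(1/\Delta)$ and $8/3$. By John's theorem, we can replace the norm by a Euclidean one at the cost of a factor $\sqrt d$. □

### 4.3 Reduction to Wide Sets

We now show that enough wide sets exist, and that they can be grouped under common norms.

**Proposition 4.** *There is a constant $N\ge1$ with the following property. If more than $N$ faces of $F$ contain $\tau\in\partial F$ and pairwise cross at a level $\eta$, then $\tau$ is $\kappa$-wide at $\varphi_\sigma+\eta'$ for one of these faces $\sigma$ and some level $\eta'\ge\eta$.*

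**Proof.** Let $A$ be the set of their certificates. Let $\eta_0$ be the largest level at which

$$\varphi_2(p)+\eta_0>3(\varphi_1(p)+\eta_0)\tag{9}$$

for some $\varphi_1,\varphi_2\in A$ and $p\in P$. Then $\eta\le\eta_0\le1/2$. By (6), the functions $\varphi+\eta_0$ with $\varphi\in A$ are pairwise within a factor $6$.

*Two close certificates.* In the norm defined by any one of these functions, $A$ lies in the ball of radius $6$. If $N$ is large enough, two distinct members $\varphi,\varphi'$ are at distance at most $1/468$ in that norm. They are then at distance at most $1/78$ in each of these norms.

Let $\eta'$ be the largest level at which their faces cross, so that $\eta\le\eta'\le\eta_0$. They do not cross at $2\eta'$. By (6), we may name them so that $\varphi'+\eta'\le6(\varphi+\eta')$. Put

$$g=\varphi+\eta',\qquad g_0=\varphi+\eta_0,\qquad u=\varphi'-\varphi.$$

We have $g\le g_0\le2$, $\|u\|_{g_0}\le1/78$ and $\|u\|_g\le5$. Since the two faces cross at $\eta'$, there are points $x,y\in P$ with

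$$u(x)>2g(x),\qquad u(y)<-\tfrac23g(y).\tag{10}$$

*A third certificate.* By (9), the two ratios $(\varphi_i(p)+\eta_0)/g_0(p)$ cannot both lie in $(1/2,3/2)$. Hence some $\zeta\in\{\varphi_1,\varphi_2\}$ satisfies $\|\varphi-\zeta\|_{g_0}\ge1/2$. We claim that

$$\|\varphi-t\zeta\|_{g_0}\ge1/26\quad\text{for all }t\in\mathbb R.\tag{11}$$

Let $\theta$ be the left-hand side, and suppose that $\theta<1/2$. Then $|\varphi-t\zeta|\le2\theta$ on $P$. Both certificates are nonnegative with maximum $1$, so $|t-1|\le2\theta$. As $\|\zeta\|_{g_0}\le6$, we get $1/2\le\|\varphi-\zeta\|_{g_0}\le13\theta$, which proves (11).

*Independence.* Put $\tilde\zeta=\zeta/\|\zeta\|_g$. For real $a,a',c$, let

$$E=\|a\varphi+a'u+c\tilde\zeta\|_g.$$

Since $\|\cdot\|_{g_0}\le\|\cdot\|_g$, (11) gives

$$|a|/26\le E+|a'|/78.$$

The function $\tilde\zeta$ is nonnegative, while $u$ has opposite signs at $x$ and $y$. At one of these points, the terms $a'u$ and $c\tilde\zeta$ therefore do not have opposite signs. Evaluating there and using (10), we get

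$$\tfrac23|a'|\le E+|a|.$$

These two inequalities yield $|a'|\le81E$ and $|a|\le53E$. It follows that $|c|\le E+|a|+5|a'|\le459E$.

Finally, $a\varphi+a'u=(a-a')\varphi+a'\varphi'$, with $\|\varphi\|_g\le1$ and $\|\varphi'\|_g\le6$. The coefficients of the three normalized certificates are thus at most $134E$, $486E$ and $459E$ in absolute value. Hence $\tau$ is $\kappa$-wide at $g$. □

**Proposition 5.** *After discarding $O(|\partial F|)$ faces, we can divide $F$ into groups $H$ such that*

$$\sum_H|\partial H|=O(b^2|\partial F|).\tag{12}$$

*Each group has a level $\eta$ and a function $g\in W$ with $g\ge\eta$ on $P$. Every face $\sigma$ of the group satisfies $g\le2\eta$ on $\sigma$ and contains a member of $\partial F$ that is $(\kappa/4)$-wide at $g$.*

**Proof.** Assign to $\sigma$ the largest level $\eta$ at which one of its $(j-1)$-element subsets is $\kappa$-wide at $\varphi_\sigma+\eta$. Discard $\sigma$ if there is no such level. All faces cross at the last level, so by Proposition 4 each $\tau\in\partial F$ lies in at most $N$ discarded faces.

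Fix a level $\eta$. Let $F_\eta$ be the family of faces assigned to it, and write $g_\sigma=\varphi_\sigma+\eta$. Among these functions, choose a maximal set of representatives, no two of which are within a factor $2$. Attach each $\sigma\in F_\eta$ to a representative $g$ within a factor $2$ of $g_\sigma$. The faces attached to $g$ form a group with the stated properties.

There are $O(b)$ levels. To prove (12), it remains to show that the faces of $F_\eta$ containing a given $\tau$ belong to $O(b)$ groups.

Let $K_\sigma$ be the unit ball of $\|\cdot\|_{g_\sigma}$, and fix a Lebesgue measure on $W$. Since $\eta\le g_\sigma\le2$, the integer $\lfloor\log_2\operatorname{vol}K_\sigma\rfloor$ takes $O(b)$ values. Consider the faces of $F_\eta$ that contain $\tau$ and have one fixed value. Choose a maximal subfamily $M$ of them that pairwise cross at $2\eta$. Then $|M|\le N$. For $\eta=1$, this holds because no faces cross at $2$. For $\eta<1$, a larger $M$ would, by Proposition 4, contain a face assigned to a level at least $2\eta$.

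For each face $\sigma$ under consideration, maximality and (6) give some $\sigma'\in M$ with $g_\sigma\le6g_{\sigma'}$ or $g_{\sigma'}\le6g_\sigma$. We claim that these two functions are within a constant factor $C$.

To see this, let $K\subset K'$ be convex bodies symmetric about the origin in dimension $r$, and let $x\in K'$ have $K$-norm $t>0$. The sets $\frac12K+\frac it x$, for integers $0\le i\le t/2$, lie in $K'$ and have disjoint interiors. Hence

$$t\le2^{r+1}\operatorname{vol}K'/\operatorname{vol}K.$$

If $g_\sigma\le6g_{\sigma'}$, we apply this to $K=K_\sigma$, $K'=6K_{\sigma'}$ and $x=g_{\sigma'}$. We obtain $g_{\sigma'}=O(g_\sigma)$. The other case is symmetric.

The representative of $\sigma$ is therefore within a factor $2C$ of $g_{\sigma'}$. In the norm $\|\cdot\|_{g_{\sigma'}}$, such representatives have norm at most $2C$ and mutual distance at least $1/(2C)$. There are $O(1)$ of them for each $\sigma'\in M$, which proves the bound. □

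We can now iterate over the dimensions.

**Proposition 6.** *Let $P\subset\mathbb R^d$ have spread at most $\Delta$, let $b\ge1$ be an integer, and let $1\le j\le d/2$. Every family $F$ of $b$-faces with $j$ elements each satisfies*

$$|F|=O\big(b^{2(j-1)}\Delta^{d+1-2j}\,|\partial F|\big).$$

**Proof.** We use induction on $j$. The case $j=1$ is Proposition 2, and the case $|F|\le1$ is trivial. Otherwise, take a group $H$ from Proposition 5. In each $\sigma\in H$, select a point $v$ such that $\sigma\setminus\{v\}$ is $(\kappa/4)$-wide at the function of the group. For each $v\in P$, let $G_v$ be the family of sets $\sigma\setminus\{v\}$ for which $v$ was selected.

Apply Proposition 3 to $G_v$, and then the induction hypothesis to each of its classes, with parameters $d-2$, $j-1$ and $b+6$. The exponent of the spread is unchanged, since $(d-2)+1-2(j-1)=d+1-2j$. We obtain

$$|G_v|=O\big(b^{2(j-2)}\Delta^{d+1-2j}\,|\partial G_v|\big).$$

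If $\rho\in\partial G_v$, then $\rho\cup\{v\}\in\partial H$. Each member of $\partial H$ arises from at most $j-1$ such pairs $(v,\rho)$. Hence

$$|H|=\sum_v|G_v|=O\big(b^{2(j-2)}\Delta^{d+1-2j}\,|\partial H|\big).$$

Summing over the groups with (12), and adding the discarded faces, completes the proof. □

### 4.4 Results

We use two published facts.

- The number of facets of a simplicial $d$-polytope is at most twice the number of its faces with at most $\lfloor d/2\rfloor$ vertices, including the empty face [14].
- The number of faces of any given dimension is a lower semicontinuous function of a polytope in the Hausdorff metric [15].

**Theorem 1.** *Let $d\ge2$ be fixed, and let $k=\lfloor d/2\rfloor$.*

1. *Let $P\subset\mathbb Z^d$ have at most $n$ points, spread at most $\Delta$, and coordinates of absolute value at most $2^B$, with $B\ge1$. Its convex hull has $O(U_d(n,\Delta)\,B^{k(k-1)})$ faces.*
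2. *For all $n$ and $\Delta$ larger than a constant, there is such a set with $B=O(\log\Delta)$ whose hull has $\Omega(U_d(n,\Delta))$ faces.*

**Proof.** For the first statement, we begin by removing degeneracies with the perturbation of Emiris and Canny [16]. Move the $i$th point by $\varepsilon(i,i^2,\dots,i^d)$. Each orientation determinant becomes a polynomial in $\varepsilon$, whose leading coefficient is a nonzero Vandermonde determinant. Since $|P|=2^{O(B)}$, its coefficients are integers of size $2^{O(B)}$.

There is thus an integer $L=2^{O(B)}$ such that all these determinants have constant nonzero signs for $0<\varepsilon\le1/L$. The face lattice is constant on this interval. By semicontinuity, it has at least as many faces as the original one. For $L$ large enough, the perturbation at most doubles the spread. Taking $\varepsilon=1/L$ and scaling by $L$, we may assume that $P$ is in general position, with $O(B)$ bits per coordinate. We may also assume that $|P|>d$.

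Each facet now has an integer-valued certificate bounded by $2^{O(B)}$, given by an orientation determinant. For any proper face, the sum of the certificates of the facets containing it is a certificate. There are at most $|P|^d$ facets, so every proper face is a $b$-face for some $b=O(B)$.

Let $F_j$ be the family of faces with $j$ vertices. We have $|F_0|=1$, $\partial F_j\subset F_{j-1}$ and $|F_j|\le n|F_{j-1}|$. With Proposition 6, this gives

$$|F_j|=O\big(B^{2(j-1)}\min\{n,\Delta^{d+1-2j}\}\,|F_{j-1}|\big)\qquad(1\le j\le k).$$

Multiplying these inequalities bounds the number of faces with at most $k$ vertices by $O(U_d(n,\Delta)B^{k(k-1)})$. By [14], the same bound holds for the facets, and hence for all faces.

For the second statement, take $m=\lfloor\Delta/(2\sqrt d)\rfloor$ in Section 3, and keep $\min\{\lfloor n/k\rfloor,m^{d+1-2i}\}$ points of each $P_i$. Deleting points does not increase the spread. By Proposition 1, every choice of one remaining point per cluster spans a face. □

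For the question of [8], the worst case in $\mathbb R^4$ is therefore

$$\min\{n^2,\ n\Delta,\ \Delta^4\},$$

up to a factor $O(B^2)$. In this dimension, the lower bound also follows by lifting Erickson's weighted construction [8], and the new part is the upper bound. Table 1 lists the exponents in small dimensions.

**TABLE 1.** Exponent of $\Delta$ in the number of faces of a convex hull

| Dimension $d$ | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|
| Upper bound from [1] and Proposition 2 | 6 | 8 | 15 | 18 | 28 |
| Theorem 1, exact for $B=\Delta^{o(1)}$ | 4 | 6 | 9 | 12 | 16 |

The upper bound also holds for real points in general position, with $B=\log_2(2\Delta R)$. Here $R$ is the ratio of the largest to the smallest volume of a $d$-simplex spanned by $P$. Indeed, $|P|=O(\Delta^d)$, and the certificates used in the proof have positive values within a factor $|P|^dR$ of each other.

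## 5 DISCUSSION

We now return to the diagrams of Section 2.

### 5.1 Power Diagrams and Voronoi Diagrams

**Corollary 1.** *Consider at most $n$ distinct sites in $\mathbb Z^d$ with spread at most $\Delta$. Suppose that their coordinates and weights are integers of absolute value at most $2^B$, and let $l=\lceil d/2\rceil$. Their power diagram has $O(U_{d+1}(n,\Delta)\,B^{l(l-1)})$ faces. For $n$ and $\Delta$ larger than a constant, $\Omega(U_{d+1}(n,\Delta))$ faces occur with $B=O(\log\Delta)$.*

**Proof.** Lift the sites to $(Ls,|s|^2-w(s))$, where the integer $L=2^{O(B)}$ exceeds the range of the last coordinate. The lifted set has spread at most $\sqrt2\,\Delta$, and its lower faces correspond to the faces of the diagram. Theorem 1 gives the upper bound.

For the lower bound, take the construction in the proof of Theorem 1 in dimension $d+1$. Replace each point $(s,h)$ by the site $s$ with weight $|s|^2-h$, and rescale to integers. Proposition 1 gives both the spread of the sites and the required lower faces. □

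In $\mathbb R^3$, the upper bound is $O(n\Delta B^2)$. The weighted triangulations of complexity $\Omega(n\Delta)$ in [8] are thus optimal up to the factor $B^2$.

**Corollary 2.** *For $d\ge2$ and large $\Delta$, there are sets in $\mathbb Z^d$ with spread at most $\Delta$ and $O(\log\Delta)$ bits per coordinate whose Voronoi diagrams and Delaunay triangulations have $\Omega(\Delta^{\lfloor d^2/4\rfloor})$ faces. With $B$ bits per coordinate, every Voronoi diagram of spread at most $\Delta$ has $O(\Delta^{\lfloor(d+1)^2/4\rfloor}B^{O(1)})$ faces.*

**Proof.** The upper bound is Corollary 1 with zero weights. For the lower bound, let $\sigma$ be a face from Proposition 1, with certificate $\varphi$. Since $\sigma$ is affinely independent, some affine function $\ell$ agrees with $|p|^2$ on it. For large $M$, the function $|p|^2-\ell(p)+M\varphi(p)$ vanishes on $\sigma$ and is positive at all other sites. Its zero set is an empty sphere through exactly the sites of $\sigma$. Hence $\sigma$ is dual to a Voronoi face and belongs to every Delaunay triangulation. □

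For $B=\Delta^{o(1)}$, the worst-case exponent for Voronoi diagrams is thus $d^2/4+O(d)$. The lower bound exceeds the $O(\Delta^d)$ conjectured in [8] when $d\ge5$. Moreover, no bound of the form $\Delta^{o(d^2)}$ can replace that conjecture, whatever the precision.

### 5.2 An Application to Dense Point Sets

A set of $n$ points is *dense* if its spread is $O(n^{1/d})$, the smallest possible order.

**Corollary 3.** *For dense sets of $n$ points with $O(\log n)$-bit coordinates, the worst-case number of hull faces is $n^{\lfloor d^2/4\rfloor/d}$, up to polylogarithmic factors.*

**Proof.** Theorem 1 gives the upper bound. For the lower bound, take $m=\lceil n^{1/d}\rceil$ in Section 3. The clusters contain $O(m^{d-1})$ points. Complete them to $n$ points with a grid of step $1/m$ in the cube where $9\le h\le10$ and all other coordinates lie in $[0,1]$. The spread remains $O(m)$. By (4), each certificate is at least $9-4\sum_i\omega^{i-1}>0$ on this cube, so all $m^{\lfloor d^2/4\rfloor}$ faces of Proposition 1 remain. □

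At this precision, dense sets have hulls of nearly linear size in $\mathbb R^4$, but can have $\Omega(n^{6/5})$ faces in $\mathbb R^5$. In every even dimension, density halves the exponent of the Upper Bound Theorem.

## 6 CONCLUSION

We have determined the worst-case complexity of convex hulls and power diagrams in terms of the number of points and their spread, in every fixed dimension, up to a factor polynomial in the bit length. The lower bound combines one-dimensional envelopes of parabolas. The upper bound removes two dimensions and one vertex of each face at a time, while changing the spread by only a constant factor.

Two questions remain. The first is whether the dependence on the precision can be removed. This loss comes only from Proposition 5, and Theorem 1 shows that any family with a larger exponent would need $\Delta^{\Omega(1)}$ bits per coordinate. The second is the exact exponent for unweighted Voronoi diagrams, which Corollary 2 determines only up to a term linear in $d$.
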